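# Mather's cube theorems characterize the spectral Lie operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Heuts characterized the spectral Lie operad by the existence of a coherent symmetric monoidal structure on its free algebra functor. We show that neither coherence nor naturality is needed. More generally, we determine the operads, over any stable base, whose algebras satisfy either of Mather's cube theorems. Their algebras satisfy full descent for weakly contractible colimits, so that parametrized algebras form an ∞-topos. Among operads in spectra whose binary part has finite type, the only examples are the trivial operad and the shifts of the spectral Lie operad. We also show that the automorphism space of the spectral Lie operad is $GL_1(\mathbb S)$.

## 1. Introduction

Let $\mathcal C$ be a stable presentably symmetric monoidal ∞-category with unit $\mathbf 1$. Operads and cooperads are reduced: they are $0$ in arity zero and $\mathbf 1$ in arity one.

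For an operad $O$, write $F$ for the free algebra functor, $T$ for the trivial algebra functor, $\cot$ for the left adjoint of $T$, and $BO$ for the bar cooperad. The smash product $X\wedge Y$ of two algebras is the cofibre of $X\amalg Y\to X\times Y$. The spectral Lie operad $\mathbb L$ is defined by $B\mathbb L\simeq \mathrm{Com}^\vee$, so that $\Sigma\mathbb L(2)\simeq\mathbf 1$.

### Previous results

The main theorem of Blans and Heuts [BH] says that an operad $O$ in spectra is equivalent to $\mathbb L$ if and only if $F$ admits a nonunital symmetric monoidal structure from $\otimes$ to $\wedge$. Equivalently, one can ask for such a structure on $\cot$, or on the forgetful functor from conilpotent divided power $BO$-coalgebras. Each of these criteria requires an infinite system of coherence data.

They also prove that weakly contractible colimits of spectral Lie algebras are stable under pullback. This includes the analogue of Mather's second cube theorem [Ma]. Their proofs use Goodwillie calculus, with foundations supplied by Blans and Blom [BB]. The latter paper also gives a recognition criterion for the *unital* commutative operad, which uses arity zero [BB, Proposition 5.2].

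There are parallel results in ordinary algebra. Among non-abelian varieties of algebras with one product over an infinite field, (quasi-)Lie algebras are characterized by local algebraic cartesian closedness [GV], and also by representability of actions [GTVV].

### New results

**Theorem A.** *For an operad $O$ in $\mathcal C$, the following are equivalent.*

- **(a)** *The functor $V\mapsto\cot(FV\wedge F\mathbf 1)$ preserves finite direct sums.*
- **(b)** *For every $O$-algebra $X$, the functor $X\times-$ preserves pushouts.*
- **(c)** *Mather's second cube theorem holds: pushouts of $O$-algebras are stable under pullback.*
- **(d)** *Mather's first cube theorem holds: if the top and bottom of a cube of $O$-algebras are pushouts, and the two vertical faces containing the initial vertex are pullbacks, then the other two vertical faces are pullbacks.*
- **(e)** *Weakly contractible colimits are van Kampen, that is, $Y\mapsto \mathrm{Alg}_O(\mathcal C)_{/Y}$ takes them to limits.*
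- **(f)** *Families of $O$-algebras parametrized by spaces form an ∞-topos.*
- **(g)** *For every algebra $N$, the functor sending $Y$ to the space $\mathrm{Ext}(Y,N)$ of fibre sequences $N\to X\to Y$ is representable.*
- **(h)** *The Künneth map $\cot(X\wedge Y)\to\Sigma O(2)\otimes\cot X\otimes\cot Y$ of §3 is always an equivalence.*
- **(i)** *Every cocomposition $BO(n_1+\dots+n_r)\to BO(r)\otimes BO(n_1)\otimes\dots\otimes BO(n_r)$, with all $n_i\ge1$, is an equivalence.*

We call such an operad **distributive**.

For an invertible object $J\in\mathcal C$, let $O^J$ be the twisted operad with $O^J(n)=J^{-1}\otimes O(n)\otimes J^{\otimes n}$ (see §5). The twists by $J=\Sigma^m\mathbf 1$ are the operadic suspensions and desuspensions of $O$, which we call its *shifts*.

**Theorem B.** *The map $O\mapsto\Sigma O(2)$ is an equivalence from the space of distributive operads with $O(2)$ invertible to the Picard space of $\mathcal C$. Every such operad is equivalent to $\mathbb L^J$ with $J=\Sigma O(2)$. In particular $\mathrm{Aut}(\mathbb L)\simeq\mathrm{Aut}(\mathbf 1)$, which for spectra is $GL_1(\mathbb S)$.*

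Under a mild finiteness assumption, invertibility is automatic.

**Theorem C.** *Let $\mathcal C$ be spectra or the derived ∞-category of a field. Suppose that $O(2)$ is zero, or is bounded below with finitely generated lowest nonzero homotopy group. Then $O$ is distributive if and only if it is the trivial operad or a shift of $\mathbb L$.*

Nothing is assumed about $O(n)$ for $n\geq3$. Finite generation cannot be dropped (§7). The next statement needs no finiteness assumption.

**Corollary D.** *For an operad $O$ in spectra, the following are equivalent.*

1. *$O\simeq\mathbb L$.*
2. *For each $r\ge1$ there is some equivalence of spectra $\cot\big(F(\mathbb S^{\oplus r})\wedge F\mathbb S\big)\simeq\mathbb S^{\oplus r}$.*
3. *Each $O(n)$ is bounded below, and $\mathbb Z\otimes O\simeq\mathbb Z\otimes\mathbb L$ as operads in $\mathbb Z$-modules.*

A monoidal structure on $F$ or on $\cot$ immediately gives (2). So Corollary D strengthens the recognition theorem of [BH] by removing all naturality and coherence from its hypothesis.

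Theorem A also strengthens the conclusion, since $\mathbb L$ satisfies (i) over every base. Spectral Lie algebras therefore satisfy (d)–(g), in addition to the pullback stability proved in [BH]. (In characteristic zero, classifying objects as in (g) are familiar from deformation theory [La].) Heuts identified $v_n$-periodic spaces with Lie algebras in $T(n)$-local spectra [He1], so **parametrized $v_n$-periodic spaces form an ∞-topos**.

We use the definitions of [BH], but neither its main theorems nor Goodwillie calculus. We do not reprove the existence of the coherent monoidal structures constructed there.

## 2. Preliminaries

A *base* is a commutative $\mathcal C$-algebra $\mathcal D$ in $\mathrm{Pr}^L$, and a *base change* is a morphism of bases. Symmetric sequences with Day convolution form the free base $\mathcal C\{x\}$ on one object. Bisymmetric sequences form the free base $\mathcal C\{x,y\}$ on two objects. The base change with $x\mapsto V$ and $y\mapsto W$ is

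$$M\longmapsto\bigoplus_{a,b\ge0}\big(M(a,b)\otimes V^{\otimes a}\otimes W^{\otimes b}\big)_{h(\Sigma_a\times\Sigma_b)}.\tag{1}$$

Let $\mathcal A\subset\mathcal C\{x\}$ consist of the sequences vanishing in arity zero, with the composition product $\circ$ and its unit $x$. Operads and cooperads are algebras and coalgebras in $\mathcal A$. The category $\mathcal A$ acts naturally on every base, and $\mathrm{Alg}_O(\mathcal D)=\mathrm{LMod}_O(\mathcal D)$.

Fix $O$. Put $Q=BO$ and $E=Q(2)\simeq\Sigma O(2)$. We use the following standard facts; see [BH, §2] and [He2, §§3, 6].

**(P1)** The category $\mathrm{Alg}_O(\mathcal D)$ is pointed and presentable. The forgetful functor $U$ is conservative and preserves limits and sifted colimits. Since $\mathcal D$ is stable, geometric realizations of algebras commute with finite limits, and a square of algebras is a pullback exactly when it induces an equivalence on fibres. Every algebra $X$ is naturally the realization of its free resolution $(FU)^{\bullet+1}X$.

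**(P2)** A base change induces a functor on algebras that preserves colimits and finite limits. It commutes with the adjunctions $F\dashv U$ and $\cot\dashv T$.

**(P3)** We have $\cot X=|O^{\circ\bullet}\circ UX|$, and hence $\cot TV=Q\circ V$. If $\eta\colon\mathrm{id}\to T\cot$ is the unit, then $\cot(\eta_{TV})$ is induced by the comultiplication $Q\to Q\circ Q$.

**(P4)** The bar construction is an equivalence from reduced operads to reduced cooperads ([Ch], [He2, Theorem 3.4]).

Let $\mathrm{Gr}$ be the base of $\mathbb N$-graded objects of $\mathcal C$. Let $\mathrm{Fil}$ be the base of sequences $V_0\to V_1\to\cdots$. The following functors are base changes:

- the associated graded $\mathrm{gr}\colon\mathrm{Fil}\to\mathrm{Gr}$;
- the direct sum $\mathrm{tot}\colon\mathrm{Gr}\to\mathcal C$;
- the colimit $\mathrm{und}\colon\mathrm{Fil}\to\mathcal C$;
- evaluation at $0$, on either category.

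Both $\mathrm{gr}$ and $\mathrm{tot}$ are conservative. Writing $g=\mathrm{tot}\circ\mathrm{gr}$, we obtain:

**(P5)** If $\varphi$ is a map of filtered objects or algebras and $g\varphi$ is an equivalence, then so is $\mathrm{und}\,\varphi$.

Let $V\langle0\rangle$ be the constant filtration on $V$, and let $V\langle1\rangle=(0\to V= V=\cdots)$. The functor $(-)\langle0\rangle$ is a base change. The functor $\mathrm{und}$ takes the natural map $V\langle1\rangle\to V\langle0\rangle$ to the identity. The functor $g$ takes it to zero, naturally in $V$.

The next two lemmas are standard devices; compare [GR, Chapter 6].

**Lemma 2.1.** *On graded algebras $Z$ with $Z_0=0$, the functor $\cot$ is conservative, and $\eta$ induces an equivalence $Z_1\simeq(\cot Z)_1$.*

*Proof.* Let $\varphi\colon Z\to Z'$ be a map of such algebras that is an equivalence in weights below $n$. In weight $n$, the object $O^{\circ k}\circ UZ$ is the sum of $Z_n$ and terms built from $Z_1,\dots,Z_{n-1}$. So the simplicial object $\mathrm{cofib}(O^{\circ\bullet}\circ U\varphi)_n$ is constant, and

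$$\mathrm{cofib}(U\varphi)_n\simeq\mathrm{cofib}(\cot\varphi)_n .$$

The first claim follows by induction on $n$. The second is the case $n=1$ for the map $0\to Z$. ∎

**Lemma 2.2.** *For every algebra $X$ in $\mathcal C$ there is a filtered algebra $\widetilde X$ such that $\mathrm{und}\,\widetilde X\simeq X$ and $g\widetilde X$ is a trivial algebra.*

*Proof.* Evaluation at $0$ has right adjoint $V\mapsto(V\to0\to\cdots)$, and this adjunction lifts to algebras. Let $\widetilde X$ be the fibre of its unit at $X\langle0\rangle$. Then $\mathrm{und}\,\widetilde X\simeq X$, and the underlying filtered object is $(UX)\langle1\rangle$. Thus $Z=\mathrm{gr}\,\widetilde X$ is concentrated in weight one. By Lemma 2.1, the composite $Z\to T\cot Z\to T((\cot Z)_1)$ is an equivalence. ∎

## 3. The Künneth map

In any base, put

$$\Phi(X,Y)=\cot(X\wedge Y)=\mathrm{cofib}\big(\cot X\oplus\cot Y\to\cot(X\times Y)\big).$$

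This functor preserves realizations in each variable and vanishes when either variable is zero. Since $TV\times TW=T(V\oplus W)$, (P3) gives

$$\Phi(TV,TW)=\bigoplus_{a,b\ge1}\big(Q(a+b)\otimes V^{\otimes a}\otimes W^{\otimes b}\big)_{h(\Sigma_a\times\Sigma_b)}.$$

Define the **Künneth map** by projecting to the summand $a=b=1$:

$$\theta_{X,Y}\colon\ \Phi(X,Y)\xrightarrow{\Phi(\eta,\eta)}\Phi(T\cot X,T\cot Y)\longrightarrow E\otimes\cot X\otimes\cot Y .$$

It is natural and commutes with base change.

For a partition of a finite set $S$ into nonempty blocks $S_1,\dots,S_r$, write

$$\delta_{S_1,\dots,S_r}\colon Q(S)\to Q(r)\otimes Q(S_1)\otimes\dots\otimes Q(S_r)$$

for the corresponding component of $Q\to Q\circ Q$. We sometimes record only the sizes of the blocks.

**Lemma 3.1.** *In $\mathcal C\{x,y\}$, the value of $\theta_{Tx,Ty}$ on a pair $(S_1,S_2)$ of nonempty sets is $\delta_{S_1,S_2}$.*

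*Proof.* By naturality of $\eta$, the map $\eta_{Tx}\times\eta_{Ty}$ is $\eta_{T(x\oplus y)}$ followed by $T$ of the projection $Q\circ(x\oplus y)\to (Q\circ x)\oplus(Q\circ y)$. By (P3), $\theta_{Tx,Ty}$ is therefore induced by

$$Q\circ(x\oplus y)\to Q\circ Q\circ(x\oplus y)\to Q\circ\big((Q\circ x)\oplus(Q\circ y)\big)\to E\otimes(Q\circ x)\otimes(Q\circ y).$$

On $(S_1,S_2)$, the first map is the comultiplication of $Q(S_1\sqcup S_2)$. The other two project to the summand indexed by the partition $\{S_1,S_2\}$. ∎

**Proposition 3.2.** *Condition (i) implies (h).*

*Proof.* By Lemma 3.1, $\theta_{Tx,Ty}$ is an equivalence. By base change, $\theta$ is an equivalence on every pair of trivial algebras. For arbitrary $X,Y$, choose $\widetilde X,\widetilde Y$ as in Lemma 2.2. Then $g\theta_{\widetilde X,\widetilde Y}$ is an equivalence. By (P5), so is $\mathrm{und}\,\theta_{\widetilde X,\widetilde Y}=\theta_{X,Y}$. ∎

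**Lemma 3.3.** *If $\delta_{a,1}$ is an equivalence for every $a\ge1$, then (i) holds.*

*Proof.* Induct on $|S|$. A partition with one block gives an equivalence by the counit axiom. For $r\ge2$, coassociativity gives

$$(\delta_{r-1,1}\otimes\mathrm{id})\,\delta_{S_1,\dots,S_r}\simeq(\mathrm{id}\otimes\delta_{S_1,\dots,S_{r-1}}\otimes\mathrm{id})\,\delta_{S\setminus S_r,\,S_r}.$$

By the hypothesis and induction, $\delta_{S_1,\dots,S_r}$ is an equivalence if and only if $\delta_{S\setminus S_r,S_r}$ is. Here any block may be chosen as the last one.

It remains to treat two blocks $S_1,S_2$ with $|S_1|\ge2$. Pick $s\in S_1$ and apply the preceding observation twice to the partition $\{S_1\setminus s,\{s\},S_2\}$. It shows that $\delta_{S_1,S_2}$ is an equivalence if and only if $\delta_{S\setminus s,\{s\}}$ is. The latter holds by hypothesis. ∎

Let $M=\Phi(Fx,Fy)\in\mathcal C\{x,y\}$. By (P2), formula (1) computes $\Phi(FV,FW)$, naturally in $V$ and $W$. Setting one generator equal to zero shows that $M(a,0)=M(0,b)=0$.

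**Proposition 3.4.** *Condition (a) implies that $M(a,1)=0$ for all $a\ge2$. This vanishing implies (i).*

*Proof.* The functor $V\mapsto(M(a,1)\otimes V^{\otimes a})_{h\Sigma_a}$ is a natural summand of $\Phi(FV,F\mathbf 1)$. Under (a), it preserves finite direct sums. For $a\ge2$, the cofibre of its comparison map for the sum $\mathbf 1^{\oplus a}$ contains $M(a,1)$ as the multilinear summand. So $M(a,1)=0$.

Now assume this vanishing. The bar formula in (P3) shows that $\cot$ and $\Phi$, in bidegree $(a,b)$, invert any maps of algebras that are equivalences in all bidegrees at most $(a,b)$. The map $\eta\colon Fx\to Tx$ is an equivalence in $x$-degrees at most one, and likewise for $y$. Hence

$$\theta_{Fx,Fy}\colon M\to E\otimes x\otimes y$$

is an equivalence in bidegree $(1,1)$. By the assumed vanishing, it is an equivalence in all of $y$-degree one.

Let $V$ be concentrated in $y$-degree zero. The base change $x\mapsto V$, $y\mapsto y$ preserves $y$-degrees, so $\theta_{FV,Fy}$ is an equivalence in $y$-degree one. The free resolution of $Tx$ consists of such algebras $FV$, so the same holds for $\theta_{Tx,Fy}$. Using $Fy\to Ty$ again, it holds for $\theta_{Tx,Ty}$. By Lemma 3.1 every $\delta_{a,1}$ is an equivalence, and Lemma 3.3 applies. ∎

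## 4. Descent and the proof of Theorem A

Let $\mathcal I$ be a small weakly contractible ∞-category.

**Lemma 4.1.** *If (h) holds, then $X\times-$ preserves $\mathcal I$-indexed colimits for every algebra $X$.*

*Proof.* Consider the comparison map

$$\kappa\colon\operatorname{colim}_i(X\times Y_i)\to X\times\operatorname{colim}_iY_i.$$

By (h), the functor $Y\mapsto\cot(X\times Y)$ is an extension of $E\otimes\cot X\otimes\cot Y$ by $\cot X\oplus\cot Y$. Both preserve weakly contractible colimits in $Y$. So $\cot\kappa$ is always an equivalence.

The map $\kappa$ commutes with realizations in $X$ and in the diagram $Y$. Using free resolutions, we may assume that $X=FV$ and $Y=FW$ for a diagram $W\colon\mathcal I\to\mathcal C$.

Place $V$ and $W$ in weight one. This gives a map $\kappa'$ of graded algebras with $\mathrm{tot}\,\kappa'=\kappa$. Its source and target vanish in weight zero, because evaluation at zero is a base change. Since $\mathrm{tot}$ is conservative, $\cot\kappa'$ is an equivalence. By Lemma 2.1, so is $\kappa'$, and hence so is $\kappa$. ∎

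For a transformation $X\to Y$ of $\mathcal I$-diagrams of algebras, consider the map

$$\rho\colon\operatorname{colim}_i\mathrm{fib}(X_i\to Y_i)\to\mathrm{fib}(\operatorname{colim}X\to\operatorname{colim}Y).$$

It commutes with realizations and with base change.

Suppose that the transformation is *cartesian*, meaning that its naturality squares are pullbacks. The diagram of fibres then inverts every arrow of $\mathcal I$. It is therefore constant, and its colimit is its constant value. By (P1), $\rho$ is an equivalence exactly when

$$X_i\simeq Y_i\times_{\operatorname{colim}Y}\operatorname{colim}X\quad\text{for all }i.$$

Call $\mathcal I$-indexed colimits *effective* if this holds for all cartesian transformations. Condition (d) says that pushouts are effective.

**Proposition 4.2.** *If $N\times-$ preserves $\mathcal I$-indexed colimits for every $N$, then these colimits are effective.*

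*Proof.* Let $X\to Y$ be cartesian, with constant fibre $N$. Let $Y_\bullet\to Y$ be the free resolution of the diagram $Y$. By (P1), $X\to Y$ is the realization of the cartesian transformations $X\times_YY_\bullet\to Y_\bullet$. So we may assume that $Y=FV$ for a diagram $V\colon\mathcal I\to\mathcal C$.

Define diagrams of filtered algebras by

$$\widetilde Y=F(V\langle1\rangle)\longrightarrow F(V\langle0\rangle)=Y\langle0\rangle,\qquad\widetilde X=X\langle0\rangle\times_{Y\langle0\rangle}\widetilde Y.$$

The functor $\mathrm{und}$ takes $\widetilde X\to\widetilde Y$ to $X\to Y$.

The functor $g$ takes $\widetilde Y\to Y\langle0\rangle$ to the zero transformation $Y\to Y$. Since $g$ preserves pullbacks, it takes $\widetilde X\to\widetilde Y$ to the projection $N\times Y\to Y$. For this projection, $\rho$ is an equivalence by hypothesis. By (P5), it is an equivalence for $X\to Y$. ∎

**Lemma 4.3.** *If $\mathcal I$-indexed colimits of algebras are effective, then they are stable under pullback and are van Kampen.*

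*Proof.* Let $\overline Y=\operatorname{colim}Y$. Given $Z\to\overline Y$, put $X_i=Z\times_{\overline Y}Y_i$, and consider

$$\mathrm{fib}(X_i\to Y_i)\to\mathrm{fib}(\operatorname{colim}X\to\overline Y)\to\mathrm{fib}(Z\to\overline Y).$$

The first map is an equivalence by effectivity, and the composite is one by construction. So the second map is an equivalence, and $\operatorname{colim}X\simeq Z$ by (P1).

Colimit and pullback form an adjunction between cartesian transformations to $Y$ and algebras over $\overline Y$. Effectivity says that its unit is invertible, and we have just shown that its counit is invertible. This is the van Kampen property. ∎

**Proof of Theorem A.** Propositions 3.4 and 3.2 give (a) ⇒ (i) ⇒ (h). The three results above give (h) ⇒ (e).

Clearly (e) ⇒ (d), and Lemma 4.3 gives (d) ⇒ (c). Pulling back along a projection gives (c) ⇒ (b). Under (b), the functor $\Phi(-,X)$ preserves pushouts and the zero object, hence finite coproducts. This gives (a).

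Hoyois proved that parametrized objects of a presentable ∞-category form an ∞-topos if and only if its weakly contractible colimits are van Kampen [Ho, Corollary 5]. This is (e) ⇔ (f).

*(e) ⇒ (g).* By definition, $\mathrm{Ext}(Y,N)$ is the fibre over $N$ of the conservative functor

$$\mathrm{fib}\colon\mathrm{Alg}_O(\mathcal C)_{/Y}\to\mathrm{Alg}_O(\mathcal C).$$

It is an essentially small space. Indeed, the underlying object of an extension is determined by a map $UY\to\Sigma UN$, and the algebra structures on a fixed object form a small space.

By (e), $\mathrm{Ext}(-,N)$ takes weakly contractible colimits to limits. Also $\mathrm{Ext}(0,N)$ is contractible. So this functor takes all colimits to limits, and it is representable by presentability.

*(g) ⇒ (a).* Fix an algebra $X$ and an object $W\in\mathcal C$. Put $Z=TW$, which is a group object, and $N=X\times Z$.

The loop space of $\mathrm{Ext}(Y,N)$ at the trivial extension is the space $\Gamma(Y)$ of maps $N\times Y\to N$ whose restriction to $N$ is identified with the identity. By (g), $\Gamma$ takes colimits to limits. Let $H(Y)$ be the space of maps $X\times Y\to Z$ with a nullhomotopy on $X$. Then $H$ is a natural retract of $\Gamma$, through the maps

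$$h\mapsto\big((p,z,q)\mapsto(p,\ z+h(p,q))\big),\qquad f\mapsto\big((p,q)\mapsto\mathrm{pr}_Zf(p,0,q)\big).$$

So $H$ takes colimits to limits. On the other hand,

$$H(Y)=\mathrm{Map}_{\mathcal C}\big(\mathrm{cofib}(\cot X\to\cot(X\times Y)),\,W\big).$$

As $W$ is arbitrary, the displayed cofibre preserves colimits in $Y$. So does its quotient $\Phi(X,Y)$ by $\cot Y$. This implies (a). ∎

## 5. Rigidity and the proof of Theorem B

We recall the construction of $K=\mathrm{Com}^\vee$ from [BH, §2.2], which applies unchanged over $\mathcal C$. For Day convolution, the cofree nonunital cocommutative coalgebra on $V\in\mathcal A$ is

$$\prod_{n\ge1}(V^{\otimes n})^{h\Sigma_n}\simeq\bigoplus_{n\ge1}(V^{\otimes n})_{h\Sigma_n}.$$

Here the product is finite and the group actions are free in each arity. The resulting comonad is linear for the right action of $(\mathcal A,\circ)$, so it is $K\circ-$ for a cooperad $K$. By construction,

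$$\mathrm{coCAlg}^{\mathrm{nu}}(\mathcal A)\simeq\mathrm{LcoMod}_K(\mathcal A)\tag{2}$$

as right $\mathcal A$-module categories over $\mathcal A$. We have $K(n)=\mathbf 1$, and the cocompositions are the canonical equivalences.

We also use Lurie's theorem on units [HA, Theorem 5.4.4.5 and Corollary 5.4.4.7]. A *quasi-unit* of a nonunital $E_\infty$-space is a point such that multiplication by it is homotopic to the identity. The theorem identifies $E_\infty$-spaces with nonunital $E_\infty$-spaces that have a quasi-unit, with the maps that preserve quasi-units.

**Proposition 5.1.** *Let $Q$ be a cooperad whose cocompositions are equivalences, and suppose $Q(2)\simeq\mathbf 1$ in $\mathcal C$. Then evaluation in arity two is an equivalence of spaces*

$$\mathrm{Iso}_{\mathrm{coOp}}(Q,K)\to\mathrm{Iso}_{\mathcal C}(Q(2),\mathbf 1).$$

*Proof.* **Step 1: maps to $K$ are coalgebra structures.** Let $\mathcal R=\mathrm{RcoMod}_Q(\mathcal A)$. The comonad $-\circ Q$ is strong symmetric monoidal for Day convolution. So $\mathcal R$ is nonunital symmetric monoidal, and the cofree functor $-\circ Q\colon\mathcal A\to\mathcal R$ is strong monoidal.

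The functor $\mathrm{coCAlg}^{\mathrm{nu}}(-)$ on nonunital symmetric monoidal ∞-categories is corepresentable. It therefore preserves categories of coalgebras over a comonad, since these are weighted limits. Together with (2), this gives equivalences over $\mathcal R$:

$$\mathrm{coCAlg}^{\mathrm{nu}}(\mathcal R)\simeq\mathrm{RcoMod}_Q(\mathrm{coCAlg}^{\mathrm{nu}}(\mathcal A))\simeq\mathrm{RcoMod}_Q(\mathrm{LcoMod}_K(\mathcal A))\simeq\mathrm{LcoMod}_K(\mathcal R).$$

We have $\mathrm{Map}_{\mathcal R}(Q,V\circ Q)\simeq\mathrm{Map}_{\mathcal A}(Q,V)$ for all $V$. Thus the left coaction of $Q$ on itself exhibits the cooperad $Q$ as the coendomorphism object of $Q\in\mathcal R$. By the dual of [HA, Corollary 4.7.1.41], left $K$-comodule structures on this object are the same as cooperad maps $Q\to K$.

Hence the space of cooperad maps $\varphi\colon Q\to K$ is the space of nonunital cocommutative coalgebra structures on $Q\in\mathcal R$. Moreover,

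$$\mathrm{Map}_{\mathcal R}(Q,Q^{\otimes n})\simeq\mathrm{Map}_{\mathcal A}(Q,x^{\otimes n})\simeq\mathrm{Map}_{\mathcal C}(Q(n),\mathbf 1).\tag{3}$$

The coaction attached to $\varphi$ is $Q\to Q\circ Q\to K\circ Q$. So (3) takes the associated $n$-fold comultiplication to $\varphi_n$.

Call a map $Q\to Q^{\otimes n}$ *good* if (3) takes it to an equivalence. Then $\mathrm{Iso}(Q,K)$ is the space of coalgebra structures on $Q$ all of whose comultiplications are good.

**Step 2: the good maps form a monoidal groupoid.** Under (3), the operadic composite of $f\colon Q(r)\to\mathbf 1$ with maps $f_i\colon Q(S_i)\to\mathbf 1$ is

$$(f\otimes f_1\otimes\dots\otimes f_r)\circ\delta_{S_1,\dots,S_r},\tag{4}$$

naturally in all the variables. This holds because the comodule map corresponding to $f$ is $Q\to Q\circ Q\to x^{\otimes r}\circ Q$.

Formula (4) shows that good maps are closed under composition and that the good unary maps are the automorphisms of $Q$. Good maps are also closed under permutations. They therefore define a suboperad $\mathcal G^\otimes\subset(\mathcal R^{\mathrm{op}})^\otimes$ on the objects equivalent to $Q$. It lies over the category $\mathrm{Surj}_*$ of finite pointed sets and surjections.

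Its space of $n$-ary operations is $\mathcal G(n)=\mathrm{Iso}(Q(n),\mathbf 1)$. This is nonempty for $n\ge1$, since $Q(n)\simeq Q(2)^{\otimes(n-1)}$. By (4), every partial composition

$$\mathcal G(r)\times\mathcal G(m)\to\mathcal G(r+m-1)$$

is an equivalence in each variable when the other is fixed.

The statement for the first variable says that every operation is cocartesian. Hence $\mathcal G^\otimes\to\mathrm{Surj}_*$ is a left fibration. It classifies a connected nonunital $E_\infty$-space $G$, with a point $q$ corresponding to $Q$.

The statement for the second variable, with $r=2$ and $m=1$, says that multiplication by $q$ is an equivalence on loop spaces. It is therefore an equivalence $t\colon G\to G$.

**Step 3: the unit.** Since $G$ is connected, $q\cdot q\simeq q$, and so $t\circ t\simeq t$. As $t$ is invertible, $t\simeq\mathrm{id}$. Thus every point of $G$ is a quasi-unit.

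By Lurie's theorem, $G$ is an $E_\infty$-space, with unit $e$ say, and the space of nonunital $E_\infty$-maps $*\to G$ is contractible. This is the space of nonunital commutative algebras in $\mathcal G^\otimes$. Taking its fibre over $q\in G$ and using Step 1, we obtain

$$\mathrm{Iso}(Q,K)\simeq\mathrm{Path}_G(e,q).$$

Evaluation in arity two is the map $\mathrm{Path}_G(e,q)\to\mathrm{Path}_G(q\cdot q,q)=\mathcal G(2)$ that transports the multiplication of $e$ along a path. As $G$ is connected, we may check that it is an equivalence with $q$ replaced by $e$. There it is the self-map $p\mapsto p-2p=-p$ of $\Omega G$, which is an equivalence. ∎

**Proof of Theorem B.** For invertible $J$, the sequence $J\otimes x$ is invertible in $(\mathcal A,\circ)$. Conjugation by it is a monoidal autoequivalence of $\mathcal A$, and this defines $O\mapsto O^J$. We have $\mathrm{Alg}_{O^J}(\mathcal C)\simeq\mathrm{Alg}_O(\mathcal C)$, so twisting preserves distributivity, by condition (b). On the underlying object of $O(2)$, twisting acts as $J\otimes-$.

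It therefore suffices to show that the fibre of $O\mapsto\Sigma O(2)$ over $\mathbf 1$ is contractible and contains $\mathbb L$. By (P4) and Theorem A, this fibre is the space of pairs $(Q,\iota)$, where $Q$ is a cooperad with invertible cocompositions and $\iota\colon Q(2)\simeq\mathbf 1$. By Proposition 5.1, each pair has a contractible space of equivalences to $(K,\mathrm{id})$. ∎

## 6. Operads with bijective compositions

This section concerns ordinary symmetric operads.

**Theorem 6.1.** *Let $P$ be a reduced operad in nonnegatively graded vector spaces over a field $k$, all of whose composition maps in positive arities are bijective. If $P(2)_0$ is nonzero and finite-dimensional, then $P(2)$ is one-dimensional.*

*Proof.* We write operations as functions of distinct letters. Put $V=P(2)_0$.

**Step 1: a distinguished product.** We construct a nonzero $\xi\in V$, written as juxtaposition, such that

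$$u(a,bc)=u(a,b)\,c\qquad\text{for all }u\in V.\tag{5}$$

We use the Hopf algebra of a solution of the pentagon equation, following Baaj–Skandalis [BS], Davydov [Da] and Militaru [Mi].

Define an invertible operator $W$ on $V\otimes V$ by $W(u\otimes v)=\sum u'\otimes v'$, where

$$u(a,v(b,c))=\sum v'(u'(a,b),c).$$

The two ways of rebracketing $a(b(cd))$ into $((ab)c)d$ give $W_{23}W_{12}=W_{12}W_{13}W_{23}$.

Write $W=\sum s_i\otimes t_i$, where each of the families $(s_i)$ and $(t_i)$ is linearly independent. Let $A$ and $H$ be their spans in $\mathrm{End}(V)$, and put $\Delta(t)=W(t\otimes1)W^{-1}$. The pentagon equation has the two forms

$$\sum_{i,j}s_is_j\otimes t_i\otimes t_j=\sum_l s_l\otimes\Delta(t_l),\qquad\sum_{i,j}s_i\otimes s_j\otimes t_it_j=\sum_lW^{-1}(1\otimes s_l)W\otimes t_l .$$

They show that $A$ and $H$ are closed under multiplication. They also show that $\Delta$ restricts to a map $H\to H\otimes H$ which is dual to the multiplication of $A$.

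By the Cayley–Hamilton theorem, $1$ and $W^{-1}$ are polynomials in $W$ without constant term. So they lie in $A\otimes H$, and both $A$ and $H$ contain the identity. Thus $H$ is a coalgebra, with counit determined by $\sum\varepsilon(t_i)s_i=1$.

The map $\Delta$ is an algebra map by definition. Applying $\varepsilon$ to the last factor of the second identity shows that $\varepsilon$ is multiplicative, and it is unital because it is nonzero. So $H$ is a bialgebra. By the first identity, $f\mapsto(\mathrm{id}\otimes f)W$ is an isomorphism from the convolution algebra $\mathrm{End}(H)$ to $A\otimes H$. It sends $\mathrm{id}_H$ to the invertible element $W$, so $H$ is a Hopf algebra.

By Larson and Sweedler [LS], every finite-dimensional Hopf algebra has an element $\Lambda\ne0$ with $t\Lambda=\varepsilon(t)\Lambda$ for all $t$. Choose $\xi\ne0$ in the image of $\Lambda\colon V\to V$. Then $W(u\otimes\xi)=u\otimes\xi$, which is (5).

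**Step 2: degree zero.** Applying (5) to $u$ and to its transpose gives

$$u(a,bc)=u(a,b)\,c=u(ac,b).\tag{6}$$

For $u=\xi$ we get $a(bc)=(ab)c=(ac)b=a(cb)$. Composition is injective, so $bc=cb$. Thus $\xi$ is commutative and associative. By (6), $u(a,b)c$ is symmetric in all three letters, for every $u\in V$.

For $u,v\in V$, (6) also gives

$$u(a,b)\,v(c,d)=u(a,\,b\,v(c,d))=u(a\,v(c,d),\,b).$$

This element is symmetric in $b,c,d$ and in $a,c,d$, hence in all four letters. So $u(a,b)v(c,d)=v(a,b)u(c,d)$. Injectivity of composition gives $u\otimes v=v\otimes u$ for all $u,v$. Therefore $V=k\xi$.

**Step 3: positive degrees.** Suppose that $j>0$ is least with $D=P(2)_j\ne0$. Every composite of degree $j$ has exactly one factor of positive degree, so no signs occur below.

Each element of $P(3)_j$ is uniquely of the form $u(a,bc)+a\,v(b,c)$ with $u,v\in D$. Each element of $P(4)_j$ is uniquely of the form $u(a,bcd)+a\,w(b,c,d)$ with $u\in D$ and $w\in P(3)_j$. Call the second summands *multiples of $a$*, and write $\equiv$ for congruence modulo them. Define $\alpha,\gamma\in\mathrm{End}(D)$ by

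$$u(a,b)\,c\equiv(\alpha u)(a,bc),\qquad u(ab,c)\equiv(\gamma u)(a,bc).\tag{7}$$

We reduce three elements of arity four, each in two ways.

- The element $u(a,b)cd$ is congruent to $(\alpha u)(a,bcd)$ and to $(\alpha u)(a,bc)d$. So $\alpha=\alpha^2$.
- The element $u(abc,d)$ is congruent to $(\gamma u)(a,bcd)$ and to $(\gamma u)(ab,cd)$. So $\gamma=\gamma^2$.
- The element $u(ab,c)d$ is congruent to $(\gamma u)(a,bc)d$ and to $(\alpha u)(ab,cd)$. So $\alpha\gamma=\gamma\alpha$.

The elements $u(a,b)c$ and $v(ab,c)$ span $P(3)_j$, so $D=\alpha D+\gamma D$. It follows that $(1-\alpha)(1-\gamma)=0$, and hence $\ker\alpha\cap\ker\gamma=0$.

Suppose that $\alpha u=0$, say $u(a,b)c=a\,v(b,c)$. Then

$$u(ab,c)\,d=ab\,v(c,d)=a\,u(b,c)\,d.$$

Multiplication by a new letter is injective, so $u(ab,c)=a\,u(b,c)$. Thus $\gamma u=0$, and so $u=0$. The idempotent $\alpha$ is therefore the identity.

Suppose that $\gamma u=0$, say $u(ab,c)=a\,v(b,c)$. The left side is symmetric in $a$ and $b$, so $v(a,c)b=a\,v(b,c)\equiv0$. Thus $v=\alpha v=0$, and so $u=0$. The idempotent $\gamma$ is also the identity.

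Now (7) shows that for each $u\in D$ there is $v\in D$ with

$$u(ab,c)=u(a,b)\,c+a\,v(b,c).$$

We reduce this equation using (7), with the letters permuted and the operations transposed as needed. Modulo multiples of $c$, it reads $u(ab,c)=v(ab,c)$. So $v=u$. Modulo multiples of $b$, it then reads

$$u(b,ac)=u(ac,b)+u(b,ac).$$

Hence $u=0$. This contradicts $D\ne0$. ∎

## 7. The classification and its sharpness

**Proof of Theorem C.** The trivial operad satisfies (i), and the shifts of $\mathbb L$ are distributive by §5.

Conversely, let $O$ be distributive, so that $Q(n)\simeq E^{\otimes(n-1)}$. If $E=0$, then $Q$ is trivial, and so is $O$ by (P4). Otherwise, shift $O$ so that $E$ is connective and $\pi_0E$ is nonzero and finitely generated. By Theorem B, it suffices to prove that $E\simeq\mathbf 1$.

The homology of $Q$ with field coefficients is an ordinary graded cooperad with bijective cocompositions. Their inverses make it an operad. If $\mathcal C$ is the derived category of a field, Theorem 6.1 finishes the proof.

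For spectra, Theorem 6.1 shows that $H_*(E;k)$ is $k$, in degree zero, for every field $k$ with $\pi_0E\otimes k\ne0$. If $\pi_0E$ had $p$-torsion, then both $H_0(E;\mathbb F_p)$ and $H_1(E;\mathbb F_p)$ would be nonzero. So $\pi_0E$ is free, and it then has rank one. A generator $\mathbb S\to E$ is an isomorphism on homology with coefficients in every field. As $E$ is connective, this map is an equivalence. ∎

**Proof of Corollary D.** Condition (1) gives (2) by Theorem A(h), and it clearly gives (3).

Assume (2). By formula (1), the spectrum $M(a,1)^{\oplus\binom ra}$ is a summand of $\Phi(F(\mathbb S^{\oplus r}),F\mathbb S)\simeq\mathbb S^{\oplus r}$. Every nonzero summand of $\mathbb S^{\oplus r}$ has $H_0(-;\mathbb Z)$ of positive rank. For $a\ge2$ and large $r$ we have $\binom ra>r$, so $M(a,1)=0$. By Proposition 3.4, $O$ is distributive. Condition (h) and the case $r=1$ give $E\simeq\mathbb S$. Theorem B gives (1).

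Assume (3). Each $Q(n)$ is a finite colimit of tensor products of terms of $O$, so it is bounded below. The bar construction commutes with $\mathbb Z\otimes-$. Hence the cocompositions of $Q$ are integral homology isomorphisms between bounded below spectra, and so are equivalences. Likewise $\mathbb Z\otimes E\simeq\mathbb Z$ gives $E\simeq\mathbb S$. Theorem B again gives (1). ∎

Two examples show that finite generation is needed in Theorem C.

**Example 7.1 (spectra).** Form the pullback $O=\mathbb L[1/p]\times_{x[1/p]}x$ in $\mathrm{Alg}(\mathcal A)$. Then $O(1)=\mathbb S$, and $O(n)=\mathbb L(n)[1/p]$ for $n\ge2$. The prime $p$ is invertible on $BO(n)$ for $n\geq2$, and $O[1/p]\simeq\mathbb L[1/p]$. So the cocompositions of $BO$ are equivalences, and $O$ is distributive. It is not a shift of $\mathbb L$, since $\Sigma O(2)=\mathbb S[1/p]$.

**Example 7.2 (any field).** Let $P(S)$ be the vector space whose basis is the set of strictly positive rational probability distributions on $S$. Given a partition of $S$, such a distribution is the same as a distribution on the set of blocks together with a conditional distribution on each block. These bijections make $P$ a cooperad with invertible cocompositions. By (P4), $P\simeq BO$ for an operad $O$. This operad is distributive, and $\Sigma O(2)$ is an infinite-dimensional vector space in degree zero.
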